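\documentclass[10pt,a4paper,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmagain}{Theorem~\ref{thm:main}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\hypu}{\widetilde{\mathbb{H}}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ch}{\mathcal{CH}}
\newcommand{\pd}{\partial}
\newcommand{\sq}{\subseteq}
\newcommand{\pr}[1]{\langle#1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tp}{\tau_{\mathbf{P}}}
\newcommand{\tf}{\tau_{\mathbf{F}}}
\DeclareMathOperator{\tr}{tr}
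\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\title[The width estimate for CMC hypersurfaces in $\hyp^{n,1}$]{A maximum principle proof of the width estimate for constant mean curvature hypersurfaces in Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trebeschi bounded the traceless shape operator of a properly embedded spacelike hypersurface of constant mean curvature in $\hyp^{n,1}$ by the width of a shifted convex hull of its boundary. We give a short proof of this theorem, by applying the maximum principle to two explicit functions on compact sets. The proof needs no Schauder theory, no compactness theorem for families of hypersurfaces, and no prior knowledge that the hypersurface is complete or has bounded curvature. The constant is explicit, and its growth in the mean curvature is optimal.
\end{abstract}

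\maketitle
\tableofcontents

\section{Introduction}
The Anti-de Sitter space $\hyp^{n,1}$ is the Lorentzian counterpart of hyperbolic space. Like the latter, it has a conformal boundary, on which every properly embedded spacelike hypersurface $\Sigma$ leaves a trace $\Lambda=\pd_\infty\Sigma$. We call $\Sigma$ an \emph{$H$-hypersurface} if its shape operator $B$ has constant trace $H$, and we write $B_0=B-(H/n)\Id$.

By \cite[Theorem~A]{Tre24}, the pair $(H,\Lambda)$ determines $\Sigma$. When $\Lambda$ bounds a totally geodesic hypersurface, $B_0$ vanishes. This paper is about the quantitative form of this fact: $B_0$ is controlled linearly by the thickness of a hull of $\Lambda$.

\subsection{Historical background}
Bonsante and Schlenker \cite{BS10} used the width of the convex hull to study maximal surfaces in $\hyp^{2,1}$, and Seppi \cite{Sep19} bounded the principal curvatures of these surfaces by a multiple of the width. Trebeschi \cite{Tre25} extended Seppi's estimate to all $n$ and $H$. For complete maximal submanifolds of $\hyp^{p,q}$, Lemistre \cite[Proposition~2.2]{Lem26} has since shown that the convex hull contains the exponential of a fixed multiple of the second fundamental form. That result is restricted to vanishing mean curvature.

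The proof in \cite{Tre25} applies Schauder estimates to the sine of the distance from a supporting umbilical hypersurface. Most of the work goes into making these estimates uniform. This relies on the completeness and compactness theorems of \cite{Tre24}, and on the a priori curvature bound of \cite{Ish88,KKN91}.

\subsection{$H$-convexity}
A complete totally umbilical $H$-hypersurface has two sides, called \emph{$H$-halfspaces}. The \emph{$H$-shifted convex hull} $\ch_H(\Lambda)$ is the intersection of the $H$-halfspaces containing $\Lambda$. Its \emph{width} $\omega_H(\Lambda)$ is the supremum of the lengths of the timelike curves that it contains. These definitions are from \cite{Tre25}, and are modeled on those of Coskunuzer \cite{Cos06} in hyperbolic space.

\subsection{Upper bound}
We prove the main theorem of \cite{Tre25} in the following form.

\begin{thmx}\label{thm:main}
Let $\Sigma$ be a properly embedded $H$-hypersurface in $\hyp^{n,1}$ with asymptotic boundary $\Lambda$, and let $0\le K\le H$. Then
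\[
\|B_0\|_{C^0(\Sigma)}\le 2500\,n^4\left(1+\frac{H^2}{n^2}\right)\sin\left(\omega_K(\Lambda)\right).
\]
\end{thmx}

We use the Hilbert--Schmidt norm, which dominates the operator norm. Hence the inequality $\|B_0\|_{C^0(\Sigma)}\le C_L\sin(\omega_K(\Lambda))$ of \cite{Tre25}, for $H\in[K,L]$, holds with $C_L=2500\,n^4(1+L^2/n^2)$. We have not tried to optimize the dimensional constant, but the growth in $H$ is optimal (Remark~\ref{rem:sharp}).

\subsection{Sketch of the proof}
As in \cite{Sep19,Tre25}, we measure the height of $\Sigma$ over an umbilical hypersurface lying on one side of it. We take as height an \emph{affine} function $w$ of the ambient space $\R^{n,2}$, in place of the sine of the distance. Then $w$ is smooth, positive and proper on the whole of $\Sigma$, so it provides its own cutoff functions. Moreover, it satisfies polynomial identities in which, after a rescaling, $H$ only appears through bounded coefficients.

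One application of the maximum principle gives $|\nabla w|\le Cw$. A second one, to $|B_0|^2+C|\nabla w|^2$, gives $|B_0|\le Cw$. Finally, separating two convex cones shows that at any given point of $\Sigma$ the umbilical hypersurface can be chosen so that $w\le C\sin(\omega_K(\Lambda))$.

The techniques are classical. The first estimate follows the gradient estimates of Cheng--Yau \cite{CY75,CY76} and Bartnik \cite{Bar84}, and the second is Bernstein's method combined with Simons' identity. Our contribution is the choice of functions that lets them give the linear bound directly. We use without proof only the basic facts recalled in Section~\ref{sec:prel}, and no result of \cite{Tre25}.

\subsection{Organization of the paper}
Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:hull} relates the width to the position of $\Sigma$ inside the hull. Section~\ref{sec:est} contains the two estimates and the proof of Theorem~\ref{thm:main}.

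\section{Preliminaries}\label{sec:prel}
Hypersurfaces are smooth and connected. We assume $n\ge2$, since $B_0=0$ for $n=1$. The facts on Anti-de Sitter space recalled here are standard, see \cite{BS10,BS20,Tre24}.

\subsection{Anti-de Sitter geometry}
Let $\hyp^{n,1}=\{x\in\R^{n,2}:\pr{x,x}=-1\}$. Properly embedded spacelike hypersurfaces lift isometrically to the universal cover, where we work. This is $\hypu^{n,1}=\sph^n_+\times\R$, for $\sph^n_+$ the open upper hemisphere, with covering map
\[
(y,t)\longmapsto y_{n+1}^{-1}\,(y_1,\dots,y_n,\cos t,\sin t).
\]
The metric is conformal to $g_{\sph^n}-dt^2$. The asymptotic boundary consists of the pairs $(y,t)$ with $y$ on the equator, which we represent by the null vectors $(y_1,\dots,y_n,\cos t,\sin t)$. In scalar products, points stand for their images in $\R^{n,2}$. The causal future $J^+(y,t)$ is the set of $(y',t')$ with $t'-t\ge d_{\sph^n}(y,y')$, and the strict inequality defines the chronological future $I^+(y,t)$. The pasts $J^-$ and $I^-$ are defined symmetrically.

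Let $\dist(p,p')$ be the supremum of the lengths of the future-directed timelike curves from $p$ to $p'$, with $\dist(p,p')=0$ if there are none. It satisfies the reverse triangle inequality on chronologically ordered triples.

Given a point $e$, we can choose coordinates \emph{centered at $e$}, in which $e=(o,0)$ for $o$ the pole. Setting $r=d_{\sph^n}(o,y)$, we have
\begin{equation}\label{eq:centered}
-\pr{p,e}=\frac{\cos t}{\cos r}\qquad\text{for }p=(y,t).
\end{equation}
The future-directed timelike geodesics from $e$ are $\theta\mapsto\cos\theta\,e+\sin\theta\,v$, with $v$ a unit future vector. For $0<\theta<\pi$ they maximize length and foliate the diamond $\{r<t<\pi-r\}$. Hence $-\pr{p,e}=\cos\dist(e,p)$ on the diamond, while $\dist(e,p)\ge\pi$ for $t\ge\pi-r$.

Put $\delta_H=\arctan(H/n)$. The complete totally umbilical $H$-hypersurfaces are the level sets $\{\dist(e,\cdot)=\pi/2-\delta_H\}$, and also the level sets $\{\dist(\cdot,e)=\pi/2+\delta_H\}$. The past and future $H$-halfspaces are therefore the sets
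\begin{equation}\label{eq:halfspaces}
\left\{\dist(e,\cdot)<\frac\pi2-\delta_H\right\}\qquad\text{and}\qquad\left\{\dist(\cdot,e)<\frac\pi2+\delta_H\right\}.
\end{equation}
In coordinates centered at $e$, they meet the asymptotic boundary in $\{t<\pi/2\}$ and $\{t>-\pi/2\}$ respectively.

\subsection{Spacelike hypersurfaces}
In any of these coordinate systems, a properly embedded spacelike hypersurface $\Sigma$ is the graph of a function $f\colon\sph^n_+\to\R$ with $|df|<1$. The $1$-Lipschitz extension of $f$ to the equator has graph $\Lambda$. Define
\[
\Omega^\pm=\{e\in\hypu^{n,1}:J^\pm(e)\cap\Lambda=\emptyset\},\qquad\Omega=\Omega^+\cap\Omega^-.
\]
The set $\Omega$ is the \emph{invisible domain} of $\Lambda$. We have $\Omega^+=\{t>f^-\}$ and $\Omega^-=\{t<f^+\}$, where $f^-<f<f^+$ are the extremal $1$-Lipschitz extensions of the boundary values of $f$. So these sets are open and contain $\Sigma$, the domain $\Omega$ is connected, and $\Omega^+=I^+(\Omega)$.

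In coordinates centered at $e$, the condition $e\in\Omega^\pm$ reads $\pm f<\pi/2$ on the equator. In particular, every $e\in\Omega$ satisfies $\pr{e,\xi}<0$ for all $\xi\in\Lambda$, and every $e\in\pd\Omega$ is orthogonal to some $\xi\in\Lambda$.

Let $N$ be the future unit normal of $\Sigma$ and $B=dN$. The flat connection of $\R^{n,2}$ decomposes at $x\in\Sigma$ as $D_XY=\nabla_XY+\pr{X,Y}x+\pr{BX,Y}N$. For $e\in\hyp^{n,1}$ and $u(x)=-\pr{x,e}$, we have $e=-\nabla u+ux-\pr{N,e}N$, and thus
\begin{equation}\label{eq:u}
\hess u=u\,\Id-\pr{N,e}B,\qquad\nabla\pr{N,e}=-B\nabla u,\qquad|\nabla u|^2=u^2+\pr{N,e}^2-1.
\end{equation}

The tensor $B$ is Codazzi. By the Gauss equation, the plane spanned by two orthogonal principal directions has curvature $-1-\lambda_i\lambda_j$, where the $\lambda_i$ are the principal curvatures. We will also use Simons' identity \cite{Sim68}, in the following form \cite{CY77}. On a Riemannian manifold, a symmetric traceless Codazzi tensor $A$ is divergence free and satisfies
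\begin{equation}\label{eq:simons}
\tfrac12\Delta|A|^2=|\nabla A|^2+\sum_{i<j}K_{ij}(a_i-a_j)^2,
\end{equation}
where the $a_i$ are its eigenvalues and the $K_{ij}$ are the sectional curvatures of the coordinate planes of an orthonormal eigenbasis.

\section{$H$-convexity}\label{sec:hull}
From now on, $\Sigma$ is a properly embedded $H$-hypersurface with asymptotic boundary $\Lambda$. This section gives direct proofs of the few properties of the hull that we need. Closely related statements are in \cite[Section~3]{Tre25}.

\subsection{$H$-shifted convex hull}
Consider the time functions
\[
\tp(p)=\sup_{e\in\Omega^+}\dist(e,p),\qquad\tf(p)=\sup_{e\in\Omega^-}\dist(p,e).
\]
Since $\Omega^\pm$ is open, a finite positive supremum is never attained: one can push $e$ slightly away from $p$. The halfspaces in \eqref{eq:halfspaces} contain $\Lambda$ exactly when $e\in\Omega^+$ and $e\in\Omega^-$ respectively. So, for any $K\in\R$, the definition of the hull reads
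\begin{equation}\label{eq:hull}
\ch_K(\Lambda)=\left\{\tp\le\frac\pi2-\delta_K\right\}\cap\left\{\tf\le\frac\pi2+\delta_K\right\}.
\end{equation}

\begin{lem}\label{lem:barrier}
We have $\Sigma\sq\ch_H(\Lambda)$. Moreover, if $e\in\Omega^+$ and $I^+(e)$ meets $\Sigma$, then the function $u=-\pr{\cdot,e}$ on $\Sigma$ has the following properties:
\begin{enumerate}
\item its sublevel sets are compact;
\item $\{u<1\}=\Sigma\cap I^+(e)$, and on this set $u=\cos\dist(e,\cdot)$ and $\pr{N,e}>0$;
\item $u>\sin\delta_H$.
\end{enumerate}
\end{lem}

\begin{proof}
Center the coordinates at $e$. Then $f>r$ at some point, and $f<\pi/2$ on the equator. As $f$ is $1$-Lipschitz, we get $f(o)>0$ and
\[
-r<f<\pi-r
\]
on the closed hemisphere. By \eqref{eq:centered}, $u$ tends to $+\infty$ at the equator, which is (1). Also, $u<1$ exactly where $f>r$, and such points $x$ lie in the diamond. There $e=\cos\theta\,x-\sin\theta\,v$, with $\theta=\dist(e,x)\in(0,\pi)$ and $v$ a unit future vector at $x$. Since $\pr{N,v}<0$, we obtain (2).

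At a minimum point of $u$ we have $|u|<1$ and $\nabla u=0$. By \eqref{eq:u} and (2),
\[
0\le\Delta u=n\left(u-\tan\delta_H\sqrt{1-u^2}\right),
\]
so $\min u\ge\sin\delta_H$. Since $e$ is arbitrary, $\tp\le\pi/2-\delta_H$ on $\Sigma$. The supremum defining $\tp$ is not attained, which gives (3). Reversing time exchanges $\tp$ with $\tf$ and $H$ with $-H$, so $\tf\le\pi/2+\delta_H$ on $\Sigma$ as well.
\end{proof}

\subsection{Width}
The next lemma handles all values of $K$ at once. As in the comparison of widths in \cite{Tre25}, we move along a geodesic on which $\tp$ grows at unit speed. Such geodesics were constructed in \cite{BB09}. Here we obtain one from the separation theorem for convex sets.

\begin{lem}\label{lem:width}
If $0\le K\le H$ and $x\in\Sigma$, then
\[
\frac\pi2-\delta_H-\tp(x)\le\omega_K(\Lambda)\le\frac\pi2-\delta_K.
\]
\end{lem}

\begin{proof}
Center the coordinates at a point $p\in\ch_K(\Lambda)$. As $\Sigma\sq\Omega^-$, we have $\dist(p,\cdot)\le\tf(p)<\pi$ on $\Sigma$, hence $f<\pi-r$. Thus $f\le\pi/2$ on the equator, and so $I^+(p)\sq\Omega^+$. Consequently, a future-directed timelike curve in $\ch_K(\Lambda)$ lies in $\Omega^+$ after its initial point. Its length is then at most $\sup_{\ch_K(\Lambda)}\tp\le\pi/2-\delta_K$, which is the second inequality.

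For the first one, put $\tau=\tp(x)>0$. We may assume $\tau<\pi/2-\delta_H$.

\step{1}{Two disjoint cones}
Write $|V|=\sqrt{-\pr{V,V}}$ for timelike $V$, and consider the open convex cones
\begin{align*}
\mathcal C&=\{p\in\R^{n,2}:\pr{p,\xi}<0\text{ for all }\xi\in\Lambda\},\\
\mathcal D&=\{ax-V:\ a>0,\ V\in x^\perp\text{ future timelike},\ |V|>a\tan\tau\}.
\end{align*}
A point of $\mathcal C\cap\mathcal D$, once normalized, would be the end of a past-directed timelike geodesic segment from $x$ of length in $(\tau,\pi/2)$. This segment stays in $\mathcal C$ by convexity, so its lift from $x$ never meets $\pd\Omega$. It then ends in $\Omega$, contradicting the definition of $\tau$.

Hence there is a vector $v$ such that $\pr{v,\cdot}$ is negative on $\mathcal C$ and positive on $\mathcal D$. Since $x\in\mathcal C$, we may take $v=x+W$ with $W\in x^\perp$. Then $-\pr{W,V}\ge1$ for every future timelike $V\in x^\perp$ with $|V|=\tan\tau$. This forces $W$ to be future timelike, with $|W|\ge\cot\tau$. So $v$ is a positive multiple of $\gamma(\sigma)$, where $\gamma$ is the unit speed geodesic from $x$ in the direction $W$ and $\pi/2-\tau\le\sigma<\pi/2$.

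\step{2}{A segment in the hull}
The connected set $\Omega$ projects into $\mathcal C$, so it avoids the hyperplane $\{\dist(\cdot,\gamma(\sigma))=\pi/2\}$. It contains $x$, which lies on the future side. Therefore $\Omega^+=I^+(\Omega)$ lies on the future side too, that is, $\tp(\gamma(\sigma))\le\pi/2$. For $0\le\theta\le\sigma$, the reverse triangle inequality and Lemma~\ref{lem:barrier} give
\[
\tp(\gamma(\theta))\le\frac\pi2-(\sigma-\theta)\le\tau+\theta,\qquad\tf(\gamma(\theta))\le\frac\pi2+\delta_H-\theta.
\]
The interval $[\delta_H-\delta_K,\ \pi/2-\delta_K-\tau]$ is contained in $[0,\sigma]$, because $0\le K\le H$. By \eqref{eq:hull}, $\gamma$ maps it into $\ch_K(\Lambda)$, and its length is $\pi/2-\delta_H-\tau$.
\end{proof}

\section{The width controls the extrinsic curvature}\label{sec:est}

\subsection{Height over an umbilical hypersurface}
Assume $H\ge0$, and let $e$ and $u$ be as in Lemma~\ref{lem:barrier}. Put $s=\sin\delta_H$, $c=\cos\delta_H$, and
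\[
w=\frac{u-s}{c^2},\qquad\nu=\frac{\pr{N,e}}{c},\qquad A=cB_0,\qquad z=u-s\nu.
\]
By Lemma~\ref{lem:barrier}, $w$ is positive and has compact sublevel sets.

\emph{From here on, derivatives and norms refer to the induced metric multiplied by $c^{-2}$.} This does not affect the norm of an endomorphism. Write $q=|\nabla w|^2$. Since $cB=A+s\,\Id$, the identities \eqref{eq:u} become
\begin{equation}\label{eq:w}
\hess w=z\,\Id-\nu A,\qquad\nabla\nu=-(A+s\,\Id)\nabla w,\qquad q=\nu^2-\frac{1-u^2}{c^2}.
\end{equation}
In particular $\Delta w=nz$ and $|\hess w|^2=nz^2+\nu^2|A|^2$. Differentiating the last identity in \eqref{eq:w} gives
\begin{equation}\label{eq:dq}
\tfrac12\nabla q=\nu\nabla\nu+u\nabla w.
\end{equation}

\begin{lem}\label{lem:identities}
On $\Sigma$ we have
\begin{enumerate}
\item $\frac12\Delta q\ge|\hess w|^2+|\nabla\nu|^2$;
\item $\frac12\Delta|A|^2\ge|A|^2\left(\frac12|A|^2-n^2\right)$;
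\item $\nu^2\le1+q$ and $z\le2w+\sqrt q$, and $\nu\ge\frac12$ wherever $w\le\frac14$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A$ is divergence free, \eqref{eq:w} gives $\Delta\nu=\nu|A|^2-nsz$. The divergence of \eqref{eq:dq} is then
\[
\tfrac12\Delta q=\nu^2|A|^2+nz^2+|\nabla\nu|^2+c^2q,
\]
which proves (1).

In the rescaled metric, $K_{ij}=-c^2-(a_i+s)(a_j+s)=-1-s(a_i+a_j)-a_ia_j$. As $\sum a_i=0$, Simons' identity \eqref{eq:simons} becomes
\[
\tfrac12\Delta|A|^2=|\nabla A|^2-n|A|^2-ns\tr(A^3)+|A|^4\ge|A|^2\left(|A|^2-n|A|-n\right).
\]
Now (2) follows from $n|A|\le\frac12|A|^2+\frac12n^2$ and $n\le\frac12n^2$.

Since $u>s\ge0$, the last identity in \eqref{eq:w} gives $\nu^2\le1+q$. It can also be written
\[
\nu^2=q+\big(1-(1+s)w\big)\big(1+(1-s)w\big).
\]
If $(1+s)w<1$, that is $u<1$, then $\nu>0$ by Lemma~\ref{lem:barrier}, and hence $\nu\ge1-(1+s)w$. In particular $\nu\ge\frac12$ for $w\le\frac14$. If $(1+s)w\ge1$, then $|\nu|\le\sqrt q$. In both cases $1-\nu\le(1+s)w+\sqrt q$, and so
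\[
z=c^2w+s(1-\nu)\le(1+s)w+\sqrt q.\qedhere
\]
\end{proof}

\subsection{Gradient estimate}

\begin{pro}\label{pro:grad}
On $\{w\le2\}$ we have $|\nabla w|\le12n^2w$.
\end{pro}

\begin{proof}
For $0\le w<2n$, set
\[
\chi=-2n\log\left(1-\frac w{2n}\right),\qquad\psi=\sinh\chi,\qquad T=\tanh^2\chi=\frac{\psi^2}{1+\psi^2}.
\]
Primes denote derivatives in $w$. From $\chi'\ge1$ and $\chi''=(\chi')^2/2n$ we get
\begin{equation}\label{eq:psi}
\psi\ge w,\qquad\psi'\ge1,\qquad0\le\frac{\psi\psi''}{(\psi')^2}\le T+\frac1{2n}.
\end{equation}
The function $\sqrt q/\psi$ extends by $0$ to a continuous function on the compact set $\{w\le2n\}$. Let $G$ be its maximum. We claim that $G\le3n^2$. This suffices, because $\psi$ is convex, $\psi(0)=0$ and $\psi(2)\le\frac12(1-1/n)^{-2n}\le8$, so that $\psi\le4w$ on $[0,2]$.

We may assume $G\ge1$. We compute at a maximum point, where $q=G^2\psi^2>0$ and $q-G^2\psi^2$ has a local maximum. Put $m=G^2\psi\psi'>0$. By \eqref{eq:psi},
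\begin{equation}\label{eq:max}
\tfrac12\nabla q=m\nabla w,\qquad\tfrac12\Delta q\le nzm+\left(1+T+\frac1{2n}\right)m^2.
\end{equation}
The first relation lets us estimate both terms in Lemma~\ref{lem:identities}(1). On the one hand, it says that $m$ is an eigenvalue of $\hess w$, whose trace is $nz$. Hence
\[
|\hess w|^2\ge m^2+\frac{(nz-m)^2}{n-1}\ge m^2+\frac{m^2-2nzm}{n-1}.
\]
On the other hand, with \eqref{eq:dq} it gives $\nu\nabla\nu=(m-u)\nabla w$. Since $\nu^2\le1+q$ and $q\ge\psi^2$,
\[
|\nabla\nu|^2\ge\frac q{1+q}(m-u)^2\ge T(m-u)^2\ge Tm^2-2\psi m.
\]
In the last step we used $u=s+c^2w\le\sqrt{1+\psi^2}$, which gives $Tu\le\psi$.

Compare the sum of these two bounds with \eqref{eq:max}. The terms $(1+T)m^2$ cancel, which is the reason for the choice of $\psi$. After division by $m$, we are left with
\[
\left(\frac1{n-1}-\frac1{2n}\right)m\le\frac{n(n+1)}{n-1}\,z+2\psi,\qquad\text{hence}\qquad m\le2n^2z+4n\psi.
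\]
Finally $m\ge G^2\psi$, and $z\le(2+G)\psi$ by Lemma~\ref{lem:identities}(3). Thus $G^2\le2n^2G+4n^2+4n$, which implies $G\le3n^2$ for $n\ge2$.
\end{proof}

\subsection{Hessian estimate}

\begin{pro}\label{pro:hess}
On $\{w\le1\}$ we have $|A|\le2500\,n^4w$.
\end{pro}

\begin{proof}
Let $\Gamma=12n^2$. On the compact set $\{w\le2\}$ we have $q\le\Gamma^2w^2$ and $z\le(2+\Gamma)w$. Set
\[
Q=|A|^2+36\,\Gamma^2q,\qquad M=\max_{\{w\le2\}}\frac{(2-w)^2}{w^2}\,Q.
\]
We claim that $M\le288\,\Gamma^4$. This suffices, since then $|A|\le\sqrt M\,w\le17\,\Gamma^2w=2448\,n^4w$ on $\{w\le1\}$.

We may assume $M>0$, and we compute at a maximum point, where $w<2$. If $|A|^2\le36\,\Gamma^2q$, then $Q\le72\,\Gamma^4w^2$ and the claim follows. So assume $|A|^2>36\,\Gamma^2q$, that is $Q<2|A|^2$. As $Q-Mw^2/(2-w)^2$ has a local maximum equal to $0$,
\[
\tfrac12\Delta Q\le Q\left(\frac{2nz}{w(2-w)}+\frac{4(1+w)\,q}{w^2(2-w)^2}\right)\le\frac{4n(2+\Gamma)+12\,\Gamma^2}{(2-w)^2}\,Q\le\frac{26\,\Gamma^2}{(2-w)^2}\,|A|^2.
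\]
On the other hand, Lemma~\ref{lem:identities} and $|\hess w|^2\ge\nu^2|A|^2$ give
\[
\tfrac12\Delta Q\ge|A|^2\left(\tfrac12|A|^2-n^2+36\,\Gamma^2\nu^2\right).
\]
Therefore
\[
(2-w)^2\left(\tfrac12|A|^2+36\,\Gamma^2\nu^2\right)\le26\,\Gamma^2+4n^2\le27\,\Gamma^2.
\]
This rules out $w\le\frac14$, for which $\nu\ge\frac12$ and $(2-w)^2>3$. Hence $w>\frac14$, and
\[
M\le32\,(2-w)^2|A|^2\le1728\,\Gamma^2\le288\,\Gamma^4.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{thmagain}
Let $\Sigma$ be a properly embedded $H$-hypersurface in $\hyp^{n,1}$ with asymptotic boundary $\Lambda$, and let $0\le K\le H$. Then
\[
\|B_0\|_{C^0(\Sigma)}\le 2500\,n^4\left(1+\frac{H^2}{n^2}\right)\sin\left(\omega_K(\Lambda)\right).
\]
\end{thmagain}

\begin{proof}
Fix $x\in\Sigma$, and take any $e$ in the non-empty set $\Omega^+\cap I^-(x)$. By Lemma~\ref{lem:barrier}, $\dist(e,x)=\pi/2-\delta_H-a$ for some $a>0$, and $u(x)=\sin(\delta_H+a)<1$. Hence $w(x)<1$ and
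\[
w(x)=\frac{\sin(\delta_H+a)-\sin\delta_H}{c^2}\le\frac{\sin a}{c}.
\]
Proposition~\ref{pro:hess} gives $|B_0(x)|=|A(x)|/c\le2500\,n^4c^{-2}\sin a$. Letting $\dist(e,x)$ tend to $\tp(x)$, and recalling that $c^{-2}=1+H^2/n^2$, we obtain
\[
|B_0(x)|\le2500\,n^4\left(1+\frac{H^2}{n^2}\right)\sin\left(\frac\pi2-\delta_H-\tp(x)\right).
\]
By Lemmas~\ref{lem:barrier} and~\ref{lem:width}, $0\le\pi/2-\delta_H-\tp(x)\le\omega_K(\Lambda)\le\pi/2$. The sine is increasing on $[0,\pi/2]$, so the theorem follows.
\end{proof}

\begin{rem}\label{rem:sharp}
The factor $1+H^2/n^2$ cannot be replaced by one of slower growth. For $\theta\in(0,\pi/2)$, consider the cylinder
\[
(\cos\theta\,\hyp^{n-1})\times(\sin\theta\,\hyp^1)\sq\R^{n-1,1}\oplus\R^{1,1}.
\]
Its principal curvatures are $-\tan\theta$, with multiplicity $n-1$, and $\cot\theta$. Every $H\ge0$ occurs for some $\theta$, and then $\cot\theta\ge\tan\delta_H$. Since $\sin(\omega_H(\Lambda))\le\cos\delta_H$ by Lemma~\ref{lem:width},
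\[
|B_0|\ge\frac{\cot\theta+\tan\theta}2\ge\frac1{2\sin\theta}\ge\frac1{2\cos\delta_H}\ge\frac12\left(1+\frac{H^2}{n^2}\right)\sin\left(\omega_H(\Lambda)\right).
\]
\end{rem}

\begin{rem}
Two of the inputs of \cite{Tre25} come out as consequences. Theorem~\ref{thm:main} bounds $|B|$ in terms of $n$ and $H$ alone. Moreover, every $x\in\Sigma$ satisfies $w(x)<1$ for some $e$, and $|\nabla w|\le24n^2$ on the compact set $\{w\le2\}$. So all balls of radius $1/(24n^2)$ in the rescaled metric are relatively compact, and $\Sigma$ is complete, as first proved in \cite[Theorem~B]{Tre24}.
\end{rem}

\end{document}
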